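\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}{Remark}[section]
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ord}{\operatorname{ord}}

\title{Long MDS Codes for Symbol-Pair and $b$-Symbol Read Channels}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A $b$-symbol read channel outputs overlapping windows of $b$ consecutive symbols, and $b=2$ gives the symbol-pair channel. We ask how long a code can be while it meets the Singleton bound for such a channel. At rates bounded away from $0$ and $1$, the known maximum distance separable (MDS) codes have length $O(bq)$. We show that the true answer is $q^{\Theta(b)}$, over every finite field $\F_q$. A linear MDS $b$-symbol code of length $n$ and dimension $k\ge b$ exists whenever $k(n-k)\le q^{b-1}2^{-O(\sqrt b)}$. In particular, binary MDS codes of every rate exist once $b\ge(2+o(1))\log_2n$. This is optimal up to the factor $2$, and for $2\log_q n\le k\le n^{o(1)}$ we find the asymptotically exact threshold. For $n\le q^{\lceil b/4\rceil}$ the construction is deterministic and takes polynomial time. For symbol-pair codes we obtain length superlinear in $q$ for every fixed pair-distance, length $\Omega(q^2)$ for pair-distances $7$, $8$ and $9$, and all pair-distances at all lengths up to $2q+2$.
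\end{abstract}

\noindent{\it Key words\/}: symbol-pair read channels, $b$-symbol read channels, MDS codes, polynomial residue codes, flags, local lemma.

\noindent{\it Mathematics subject classifications\/}: 94B25, 94B60, 94B65.

\section{Introduction}

In dense storage media, a reading device may be unable to separate neighbouring symbols. Cassuto and Blaum \cite{CB} modelled this by a channel that outputs overlapping pairs, and Yaakobi, Bruck and Siegel \cite{YBS} extended the model to windows of $b$ symbols. A code of length $n$ with $q^k$ words has $b$-distance $d\le n-k+b$. This was proved by Chee et al.\ \cite{CJKWY} for $b=2$ and by Ding, Zhang and Ge \cite{DZG} in general. Codes attaining the bound are called MDS.

In the Hamming metric, a nontrivial linear MDS code has length at most $q+2$; see the recently announced proof of the linear MDS conjecture \cite{CHWZ}. Overlapping reads allow longer MDS codes, and the basic question is how much longer.

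Ding, Ge, Zhang, Zhang and Zhang \cite{DGZZZ} reached length about $q^2$ for pair-distances $5$ and $6$, and suggested that their geometric method might extend to larger distances. For a general distance they obtained length about $q+2\sqrt q$ from elliptic curves. Table \ref{tab} lists representative results, and a longer list appears in \cite{HZWL}.

\begin{table}[h]
\caption{Some known MDS $b$-symbol codes ($p$ is prime; some rows restrict $q$)\label{tab}}
\begin{center}
\begin{tabular}{|c|c|c|c|}\hline
$b$&$d$&$n$&Reference\\\hline
$2$&$5,6$&about $q^2$&\cite{DGZZZ}\\
$2$&$7$&$4q+4$;\quad $5p$ with $q=p$&\cite{QF,ML}\\
$2$&$8$&$p(q-1)$ with $q=p^m$, $m\ge2$&\cite{Zhao}\\
$2$&$9,10$&$2q+2$&\cite{QF,HZWL}\\
$2$&arbitrary&up to $q+2\sqrt q-O(1)$&\cite{DGZZZ}\\
$2$&even&even, up to $2q+2$&\cite{CJKWY}\\
$2$&odd&even, up to $2q$&\cite{LELP}\\\hline
arbitrary&$2b+1$&$(q^{b+1}-1)/(q-1)$&\cite{DZG}\\
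arbitrary&multiple of $b$&multiple of $b$, up to $b(q+1)$&interleaving\\\hline
\end{tabular}
\end{center}
\end{table}

Long codes are known at the two ends of the range, namely for very small distance and for very small dimension \cite{CJKWY,DZG}. At rates bounded away from $0$ and $1$, we know of no earlier family of length greater than $O(bq)$. We prove that exponential length is attainable at every rate. Our results are as follows.
\begin{enumerate}
\item Let $q$ be any prime power and $2\le b\le k<n$. A linear MDS $b$-symbol code of length $n$ and dimension $k$ exists if
\[
k(n-k)\le q^{b-1}2^{-50-21\sqrt b}
\]
(Theorem \ref{main}). If $n\le q^{\lceil b/4\rceil}$, such a code can be constructed in deterministic polynomial time (Theorem \ref{explicit}).
\item Every MDS $b$-symbol code with $b<k<n-b$ has $n-k<2bq^b$ and $k\le 2q^{2b-1}$ (Theorem \ref{upper}). For fixed $q$ and constant rate, the least $b$ admitting an MDS code therefore lies between $(1-o(1))\log_qn$ and $(2+o(1))\log_qn$. It equals $(1+o(1))\log_q n$ when $2\log_qn\le k\le n^{o(1)}$ (Corollary \ref{threshold}).
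\item Linear MDS symbol-pair codes of pair-distance $d\le n$ exist in each of the following cases: $d\ge5$ and $n\le c_d\,q^{1+1/\lfloor(d-3)/2\rfloor}$; $d\in\{7,8,9\}$ and $n\le cq^2$; and $n\le2q+2$. Here $c_d$ and $c$ are positive and independent of $q$ (Section \ref{secpair}).
\end{enumerate}

The first item is the main result. We start from a polynomial residue code, as used by Stone \cite{Stone} to correct several bursts, and choose a basis in each residue space. The MDS property requires every $k$ cyclically consecutive coordinates to form an information set. Codes with this property alone were constructed by Hollmann and Tolhuizen \cite{HT}. We secure it through a condition on flags which leaves much freedom in the bases. Every other possible failure depends on only a few of the bases, and the local lemma removes all such failures at once.

Section \ref{secpre} gives the definitions and a sufficient condition. Sections \ref{secres} and \ref{secran} contain the deterministic and the random construction, and Section \ref{secup} contains the upper bounds. Section \ref{secpair} treats symbol-pair codes, and Section \ref{seccon} lists what remains open.

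\section{Preliminaries}\label{secpre}

Throughout, $q$ is a prime power and $2\le b\le k<n$. Positions are indexed by $\Z_n$, and all intervals are cyclic. A \emph{window} is one of the $n$ intervals $\{i,\dots,i+b-1\}$. The \emph{$b$-distance} of two words is the number of windows on which they differ. For $b=2$ it is called the pair-distance.

\begin{theorem}[Singleton bound \cite{CJKWY,DZG}]
A $q$-ary code of length $n$ and minimum $b$-distance $d$, where $b\le d\le n$, has at most $q^{n-d+b}$ words.
\end{theorem}

Thus a code with $q^k$ words is MDS exactly when any two of its words agree on at most $k-b$ windows. We then call it an MDS $[n,k]_q$ $b$-symbol code. For $b=2$ we also call it an MDS $(n,d)_q$ symbol-pair code, where $d=n-k+2$.

The \emph{runs} of a nonempty proper subset $S$ of $\Z_n$ are its maximal intervals, and $t(S)$ denotes their number. Call $S$ \emph{critical} if
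\[
|S|=k+(t(S)-1)(b-1).
\]

\begin{theorem}\label{criterion}
Let $V$ be a $k$-dimensional space over $\F_q$ and let $\lambda_0,\dots,\lambda_{n-1}\in V^*$. Suppose that $\{\lambda_i:i\in S\}$ spans $V^*$ for every critical set $S$. Then the words $(\lambda_0(f),\dots,\lambda_{n-1}(f))$, $f\in V$, form a linear MDS $[n,k]_q$ $b$-symbol code.
\end{theorem}
\begin{proof}
Intervals of length $k$ are critical, so the code has dimension $k$. Suppose that a nonzero word vanishes on at least $k-b+1$ windows, and let $T\ne\Z_n$ be their union. Every run of $T$ has some length $\ell\ge b$ and contains $\ell-b+1$ windows. Hence
\[
|T|-k-(t(T)-1)(b-1)\ge0.
\]
Delete end positions of runs one at a time. Each deletion lowers the left side by at most one, and the left side is negative when a single position remains. So $T$ contains a critical set, which is a contradiction.
\end{proof}

We use the Erd\H{o}s--Lov\'asz local lemma in the following form.

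\begin{lemma}\label{LLL}
Let $Z_1,\dots,Z_N$ be independent random variables. Consider finitely many events, where each event $E$ is determined by a specified set of $v(E)\ge1$ of the variables. Suppose that $0<\varepsilon\le1/2$ and that, for each $i$,
\[
\sum_{E\text{ using }Z_i}4^{\varepsilon v(E)}\Pr[E]\le\varepsilon .
\]
Then with positive probability none of the events occurs.
\end{lemma}
\begin{proof}
Put $x_E=4^{\varepsilon v(E)}\Pr[E]\le1/2$. Since $1-x\ge4^{-x}$ on $[0,1/2]$, the product of $1-x_{E'}$ over the events $E'$ sharing a variable with $E$ is at least $4^{-\varepsilon v(E)}$. Thus $\Pr[E]\le x_E\prod_{E'}(1-x_{E'})$, which is the hypothesis of the general local lemma \cite[Lemma 5.1.1]{AS}.
\end{proof}

\section{MDS $b$-symbol codes from polynomial residues}\label{secres}

A \emph{flag} $F$ in an $m$-dimensional space $W$ is a chain $0=F_0\subset\dots\subset F_m=W$ with $\dim F_a=a$. A flag $L$ is \emph{transversal to $F$ at $a$} if $L_a\oplus F_{m-a}=W$. It is \emph{opposite} to $F$ if this holds for every $a$.

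If $R$ and $L$ are opposite, choose $e_i$ spanning $R_i\cap L_{m-i+1}$. Then $e_1,\dots,e_m$ is a basis whose first $a$ members span $R_a$ and whose last $a$ members span $L_a$. More generally,
\begin{equation}\label{cellspan}
\langle e_{u+1},\dots,e_w\rangle=R_w\cap L_{m-u}.
\end{equation}

\begin{lemma}\label{flags}
Let $F,G$ be flags in $W$ and let $\Gamma\subseteq\{1,\dots,m-1\}$.
\begin{enumerate}
\item A uniformly random flag is transversal to both $F$ and $G$ at every $a\in\Gamma$ with probability at least $16^{-|\Gamma|/(q-1)}$.
\item If $L$ has this property, then some flag opposite to both $F$ and $G$ agrees with $L$ at every $a\in\Gamma$.
\end{enumerate}
In particular, any two flags have a common opposite.
\end{lemma}
\begin{proof}
(1) Generate $L$ by repeatedly adjoining a uniformly random vector outside the current subspace. Let $a<a'$ be consecutive members of $\Gamma\cup\{0\}$, and suppose that transversality holds at $a$. Then $L_a+F_{m-a'}$ and $L_a+G_{m-a'}$ have codimension $a'-a$.

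Transversality at $a'$ holds if, for $a\le i<a'$, the vector adjoined to $L_i$ avoids $L_i+F_{m-a'}$ and $L_i+G_{m-a'}$. Given success so far, these two subspaces contain $L_i$ and have codimension $e=a'-i$. Together they cover at most a fraction $2q^{-e}-q^{-2e}$ of $W$. The conditional probability of transversality at $a'$ is therefore at least
\[
\prod_{e\ge1}(1-q^{-e})^2\ge16^{-1/(q-1)}.
\]

(2) Suppose that transversality holds at $a$ and at $a'\ge a+2$; it always holds at $0$ and $m$. The hyperplanes $L_a+F_{m-a-1}$ and $L_a+G_{m-a-1}$ do not contain $L_{a'}$, because $L_{a'}+F_{m-a'}=L_{a'}+G_{m-a'}=W$. No vector space is a union of two proper subspaces, so some $v\in L_{a'}$ avoids both. Take $L_a+\langle v\rangle$ as the subspace of dimension $a+1$, and repeat.
\end{proof}

We now describe the codes. Let $V$ be the space of polynomials over $\F_q$ of degree less than $k$. Choose pairwise coprime polynomials $P_1,\dots,P_N$ whose degrees $m_i$ satisfy $1\le m_i\le k$ and $\sum m_i=n$. Divide $\Z_n$ into consecutive intervals $B_1,\dots,B_N$, called \emph{blocks}, with $|B_i|=m_i$.

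Let $W_i\subseteq V^*$ consist of the functionals that vanish on the multiples of $P_i$. The annihilator of $\sum_{i\in I}W_i$ consists of the multiples of $\prod_{i\in I}P_i$ in $V$, so
\begin{equation}\label{CRT}
\dim\sum_{i\in I}W_i=\min\Big\{k,\sum_{i\in I}m_i\Big\}.
\end{equation}

A pair $R^i,L^i$ of opposite flags in $W_i$ gives an ordered basis of $W_i$, which we place in the positions of $B_i$. This defines $\lambda_0,\dots,\lambda_{n-1}$. By the span of a set of positions we mean the span of the corresponding functionals.

Call an interval \emph{aligned} if it begins at the first position of a block. Its span is a sum of whole spaces $W_i$ and at most one space $R^i_a$. In particular, it does not depend on the flags $L^i$. Let $\Delta_i$ be the set of $a\in\{1,\dots,m_i-1\}$ such that an aligned interval of length $k$ ends at the $a$-th position of $B_i$.

\begin{lemma}\label{onerun}
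There are flags $F^i$ in $W_i$ with the following property. Suppose that each $R^i$ is transversal to $F^i$ at all $a\in\Delta_i$. Then there are flags $G^i$ in $W_i$ such that:
\begin{enumerate}
\item $G^i$ depends only on the flags $R^h$ for which $B_h$ meets the translate $B_i+k$;
\item if each $L^i$ is opposite to both $R^i$ and $G^i$, then every interval of length $k$ spans $V^*$.
\end{enumerate}
\end{lemma}
\begin{proof}
Write $m=m_i$. For $a\in\Delta_i$, the corresponding aligned interval consists of whole blocks of total size $k-a$, followed by the first $a$ positions of $B_i$. Let $U_a$ be the span of these whole blocks. By \eqref{CRT}, $\dim U_a=k-a$ and $U_a+W_i=V^*$, so $\dim(U_a\cap W_i)=m-a$.

The spaces $U_a$ are nested. We may therefore choose a flag $F^i$ with $F^i_{m-a}=U_a\cap W_i$ for all $a\in\Delta_i$. If $R^i_a\oplus F^i_{m-a}=W_i$, then $U_a+R^i_a=V^*$. An aligned interval of length $k$ that ends at the end of a block spans $V^*$ by \eqref{CRT}. Hence all aligned intervals of length $k$ span $V^*$.

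For $0\le u\le k$, let $I_u$ be the span of the $u$ positions that follow $B_i$. These positions form an aligned interval, so $\dim I_u=u$. The aligned interval of length $k$ that starts with $B_i$ gives $W_i\oplus I_{k-m}=V^*$. Consequently
\[
G^i_a=W_i\cap I_{k-m+a}\qquad(0\le a\le m)
\]
defines a flag. For $a\ge1$ the interval defining $I_{k-m+a}$ ends in $B_i+k$, which proves (1).

Finally, the interval of length $k$ that starts with the last $a$ positions of $B_i$ spans
\[
L^i_a+I_{k-a}\supseteq L^i_a+G^i_{m-a}+I_{k-m}=W_i+I_{k-m}=V^*.\qedhere
\]
\end{proof}

\begin{theorem}\label{explicit}
If $b\le k<n\le q^{\lceil b/4\rceil}$, then there exists a linear MDS $[n,k]_q$ $b$-symbol code. A generator matrix can be found deterministically in time polynomial in $n$ and $q$.
\end{theorem}
\begin{proof}
Let $j$ be least with $q^j\ge n$. Then $b-1\ge4(j-1)$. The monic irreducible factors of $x^{q^j-1}-1$ are distinct and have degree at most $j$. Take them one at a time for as long as their total degree stays at most $n$. The remaining deficit $e$ is at most $j$, and if $e>0$ we also take $x^e$. These are the polynomials $P_i$.

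Choose $R^i$ opposite to $F^i$, and then choose $L^i$ opposite to $R^i$ and $G^i$. By Lemma \ref{onerun}, every critical set with one run spans $V^*$. A critical set with $t\ge2$ runs contains whole blocks of total size at least
\[
k+(t-1)(b-1)-2t(j-1)\ge k+(2t-4)(j-1)\ge k,
\]
so it spans $V^*$ by \eqref{CRT}. Theorem \ref{criterion} now applies. Since $q^j<qn$, the $P_i$ can be found by trial division, and all other steps are linear algebra.
\end{proof}

For example, when $q=256$ and $b=5$ the theorem gives every dimension $k\ge5$ at every length up to $65536$. Interleaved Reed--Solomon codes reach length $1285$.

\section{MDS $b$-symbol codes from random flags}\label{secran}

The preceding proof discards the blocks that a critical set covers only in part. Random bases allow us to use these blocks as well.

\begin{theorem}\label{main}
Let $q$ be a prime power and $2\le b\le k<n$. If
\[
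k(n-k)\le q^{b-1}2^{-50-21\sqrt b},
\]
then there exists a linear MDS $[n,k]_q$ $b$-symbol code.
\end{theorem}
\begin{proof}
\textbf{Step 1: Blocks and cells.} The hypothesis gives $n\le k(n-k)+1\le q^{b-1}$. It is standard that there are at least $q^b/(2b)$ monic irreducible polynomials of degree $b$, and $q^b/(2b)\ge n/b$. Take $\lfloor n/b\rfloor$ of them as the $P_i$, together with $x^{n\bmod b}$ if $b\nmid n$.

All blocks except at most one have size $b$. Hence an interval of length at most $b$ contains the first positions of at most two blocks, and it meets at most three blocks. In particular $|\Delta_i|\le2$. Each translate $B_i+k$ meets at most three blocks, and each block meets at most three of these translates.

Put $s=1+\lfloor\sqrt b/\log_2q\rfloor$. Since $\log_2q\le q-1$, we have
\begin{equation}\label{sbounds}
q^{s-1}\le2^{\sqrt b},\qquad b/s\le(q-1)\sqrt b.
\end{equation}
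Let $\Gamma_i$ be the set of multiples of $s$ in $\{1,\dots,m_i-1\}$. Starting from its last position, cut $B_i$ into \emph{cells} of size $s$, with possibly one shorter cell at its beginning. By \eqref{cellspan}, the spans of these cells are determined by
\[
D_i=\big(R^i,(L^i_a)_{a\in\Gamma_i}\big).
\]

\medskip
\textbf{Step 2: The random choice.} Choose the $R^i$ independently, with $R^i$ uniform among the flags transversal to $F^i$ at all $a\in\Delta_i$. They determine the flags $G^i$ of Lemma \ref{onerun}.

Given all the $R^i$, choose independently for each $i$ a uniformly random flag that is transversal to both $R^i$ and $G^i$ at all $a\in\Gamma_i$. Using Lemma \ref{flags}(2), alter it outside $\Gamma_i$ by a fixed rule to obtain a flag $L^i$ opposite to both. By Lemma \ref{onerun}, in every outcome all critical sets with one run span $V^*$.

We realize the second choice by independent uniform seeds $\xi_i\in[0,1]$, and put $Z_i=(R^i,\xi_i)$. The $Z_i$ are independent. Each $D_i$ is a function of $Z_i$ and of the $Z_h$ for which $B_h$ meets $B_i+k$. Thus each $D_i$ uses at most four variables, and each variable is used by at most four of the $D_i$.

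\medskip
\textbf{Step 3: Comparison with uniform bases.} In the \emph{uniform model}, the spaces $W_i$ receive independent uniformly random ordered bases. Let $A_i$ be the number of flags in $W_i$. Let $A_i'$ be the number of chains of subspaces whose set of dimensions is $\Gamma_i$.

The group $GL(W_i)$ is transitive on pairs of opposite flags. By Lemma \ref{flags}(2), it is therefore transitive on the pairs $(R,(L_a)_{a\in\Gamma_i})$ that are transversal on $\Gamma_i$. In the uniform model, $D_i$ takes each such value with probability at least $1/(A_iA_i')$.

In our model, Lemma \ref{flags}(1) shows that each value of $R^i$ has probability at most $16^{2/(q-1)}/A_i$. Given all the $R^h$, each value of $(L^i_a)_{a\in\Gamma_i}$ has probability at most $16^{|\Gamma_i|/(q-1)}/A_i'$, and these choices are conditionally independent. By \eqref{sbounds}, the product of the two powers of $16$ is at most $K=2^{8+4\sqrt b}$. So any event $E$ determined by $(D_i)_{i\in I}$ satisfies
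\begin{equation}\label{compare}
\Pr[E]\le K^{|I|}\Pr\nolimits_{\rm unif}[E].
\end{equation}

\medskip
\textbf{Step 4: One critical set.} Let $S$ be critical with $t\ge2$ runs. Let $I$ index the blocks that meet $S$ without being contained in it. Each such block contains an end position of a run of $S$, so $|I|\le2t$. If $I$ is empty, then $S$ spans $V^*$ by \eqref{CRT}. We therefore assume $I\ne\emptyset$.

Let $S^\circ$ be the union of the cells contained in $S$. Then
\[
|S^\circ|\ge k+(t-1)(b-1)-2t(s-1).
\]
Let $E_S$ be the event that $S^\circ$ does not span $V^*$. It is determined by $(D_i)_{i\in I}$.

Let $M$ be the product of the $P_i$ with $B_i\subseteq S$. For $i\in I$ put $a_i=|S^\circ\cap B_i|\le m_i$, so that $\deg M+\sum_{i\in I}a_i=|S^\circ|$. If $E_S$ occurs, then some nonzero $f\in V$ is killed by every functional in $S^\circ$, and such an $f$ is divisible by $M$.

Classify the nonzero multiples $f\in V$ of $M$ by the set $J=\{i\in I:P_i\mid f\}$. At most $q^{k-\deg M-\sum_{i\in J}m_i}$ of them have a given $J$. For $i\in I\setminus J$, the values at $f$ of a uniformly random basis of $W_i$ form a uniformly random nonzero vector of $\F_q^{m_i}$. Any $a_i$ specified entries of this vector all vanish with probability at most $q^{-a_i}$. Hence
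\[
\Pr\nolimits_{\rm unif}[E_S]\le\sum_{J\subseteq I}q^{\,k-\deg M-\sum_{i\in J}m_i-\sum_{i\in I\setminus J}a_i}\le4^tq^{k-|S^\circ|}.
\]
Together with \eqref{sbounds} and \eqref{compare}, this gives
\begin{equation}\label{prob}
\Pr[E_S]\le\Lambda^tq^{-(t-1)(b-1)},\qquad\text{where }\Lambda=2^{18+10\sqrt b}.
\end{equation}

\medskip
\textbf{Step 5: All critical sets.} Write $u=t-1$. A critical set with $t$ runs, one of which starts at a given position, is determined by the lengths of its runs and gaps. Since $|S|/u\le2k$, the number of such sets is at most
\[
\binom{|S|-1}{u}\binom{n-|S|-1}{u}\le\big(6k(n-k)\big)^u.
\]
The same bound holds for sets with a run ending at a given position.

The event $E_S$ uses at most $8t$ variables. If it uses $Z_h$, then a run of $S$ starts or ends in a fixed set of at most $4b$ positions. We apply Lemma \ref{LLL} with $\varepsilon=1/16$, so that $4^{\varepsilon v(E_S)}\le2^t$. Put $\theta=12\Lambda k(n-k)q^{1-b}$, which is at most $1/2$ by hypothesis. By \eqref{prob}, the sum in that lemma is at most
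\[
8b\sum_{u\ge1}\big(6k(n-k)\big)^u(2\Lambda)^{u+1}q^{-u(b-1)}=16b\Lambda\sum_{u\ge1}\theta^u\le384\,b\Lambda^2k(n-k)q^{1-b}.
\]
Using $b\le2^{1+\sqrt b}$ and the hypothesis, we bound this by
\[
2^9\cdot2^{1+\sqrt b}\cdot2^{36+20\sqrt b}\cdot2^{-50-21\sqrt b}=1/16.
\]
So some outcome avoids every $E_S$. In that outcome all critical sets span $V^*$, and Theorem \ref{criterion} completes the proof.
\end{proof}

\begin{remark}
As $k(n-k)\le n^2/4$, all dimensions $k\ge b$ occur at all lengths up to $q^{(b-1)/2}2^{-O(\sqrt b)}$. For each fixed $b\ge4$ this is superlinear in $q$. The proof of Theorem \ref{criterion} also shows that these codes correct any $t$ cyclic bursts of erasures of total length at most $n-k-(t-1)(b-1)$, for all $t$ simultaneously.
\end{remark}

\section{Upper bounds on the length}\label{secup}

We compare the constructions with the classical arguments of Plotkin and Hamming, adapted to windows. Other length bounds appear in \cite{Chen,DZG,LP}.

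\begin{theorem}\label{upper}
Let $\mathcal C$ be an MDS $[n,k]_q$ $b$-symbol code, not necessarily linear. If $k>b$, then $n-k<2bq^b$. If $n-k>b$, then $k\le q^{2b}/(q-1)$.
\end{theorem}
\begin{proof}
Two codewords that agree on $k$ consecutive positions share $k-b+1$ windows and are therefore equal. So the projection of $\mathcal C$ onto the first $k$ positions is bijective.

Suppose $k>b$. Fixing the first $k-b-1$ symbols leaves $M=q^{b+1}$ codewords. The fixed positions contain $w=\max\{0,k-2b\}$ windows. Among the other windows, of which there are at least $n-k$, two of these codewords agree on at most $k-b-w\le b$. A window takes at most $q^b$ values, so by convexity at least $M(q-1)/2$ pairs agree on each window. Thus $(n-k)(q-1)\le b(M-1)$, which proves the first claim.

Suppose $r=n-k>b$, and put $\ell=\max\{0,r-2b\}$. From each codeword, form all words obtained by altering the first $\ell$ symbols arbitrarily and changing exactly one other symbol. If two codewords produce the same word, then they differ on at most $\ell+3b-1$ windows when $\ell>0$, and on at most $2b$ windows when $\ell=0$. Both numbers are less than $r+b$, so the two codewords coincide. Hence $q^{k+\ell}(n-\ell)(q-1)\le q^n$, and $k\le n-\ell\le q^{2b}/(q-1)$.
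\end{proof}

\begin{corollary}\label{threshold}
Fix $q$. Let $\beta(n,k)$ be the least $b\ge2$ for which an MDS $[n,k]_q$ $b$-symbol code exists, and let $n\to\infty$.
\begin{enumerate}
\item If $k/n$ stays bounded away from $0$ and $1$, then
\[
(1-o(1))\log_qn\le\beta(n,k)\le(2+o(1))\log_qn.
\]
\item If $2\log_qn\le k\le n^{o(1)}$, then $\beta(n,k)=(1+o(1))\log_qn$.
\end{enumerate}
The same statements hold when only linear codes are allowed.
\end{corollary}
\begin{proof}
Fix $0<\eta<1/2$. For large $n$, the value $b=\lceil(1+\eta)\log_q(k(n-k))\rceil$ is at most $k$ and satisfies the hypothesis of Theorem \ref{main}. This gives the upper estimates. Conversely, if $b\le\log_qn$, then $b<k$, so Theorem \ref{upper} requires $2bq^b>n-k=\Omega(n)$.
\end{proof}

\section{MDS symbol-pair codes}\label{secpair}

For $b=2$, Theorem \ref{main} gives nothing beyond Reed--Solomon codes, so we use other constructions. The following criterion generalizes the one in \cite{DGZZZ}.

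\begin{lemma}\label{parity}
Let $n\ge r+2$ and $H_0,\dots,H_{n-1}\in\F_q^r$. Suppose that the $H_i$, $i\in S$, are linearly independent whenever $|S|+t(S)=r+1$. Then these columns form a parity check matrix of an MDS $(n,r+2)_q$ symbol-pair code.
\end{lemma}
\begin{proof}
Any $r$ consecutive columns are independent, so the dimension is $n-r$. A nonzero word with support $S\ne\Z_n$ has pair-distance $|S|+t(S)$ from zero. Adding a position next to a run raises this number by $0$ or $1$. Hence any support with $|S|+t(S)\le r+1$ lies in a set for which equality holds. No nonzero codeword can have such a support.
\end{proof}

\subsection{Superlinear length for every fixed pair-distance}

The next result is an argument of Gilbert--Varshamov type in which the supports are counted by their runs.

\begin{theorem}\label{superlinear}
Let $n\ge d=r+2\ge5$. A linear MDS $(n,d)_q$ symbol-pair code exists if
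\begin{equation}\label{GV}
\sum_{u=0}^{\lfloor(r-1)/2\rfloor}\binom ru\binom nu q^{-u}\le\frac{q-1}{4r^2}.
\end{equation}
In particular, for each $d\ge5$ there is $c_d>0$ such that the code exists for all $q$ and all $n$ with $d\le n\le c_d\,q^{1+1/\lfloor(d-3)/2\rfloor}$.
\end{theorem}
\begin{proof}
Choose the columns independently and uniformly from $\F_q^r$. A set $S$ as in Lemma \ref{parity} with $u+1$ runs has size $r-u\ge u+1$. Its columns are dependent with probability less than $q^{-u}/(q-1)$. A given position lies in at most $r\binom ru\binom nu$ such sets: choose the start of the run containing it, and then the lengths of all runs and gaps. Lemma \ref{LLL} with $\varepsilon=1/(2r)$ now gives the first claim.

Put $e=\lfloor(d-3)/2\rfloor$. The left side of \eqref{GV} is at most $2^r\max\{1,(n/q)^e\}$. This proves the second claim for all $q$ that are large in terms of $d$. Decreasing $c_d$ makes the range of $n$ empty for the remaining $q$.
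\end{proof}

\begin{remark}
The left side of \eqref{GV} is also at most $\exp(2\sqrt{rn/q})$. For large $q$ and $r\le(\ln q)^2$, every length up to $q(\ln q)^2/(16r)$ is therefore attained. So the length is superlinear whenever $d=o(\log^2q)$.
\end{remark}

\subsection{Quadratic length for pair-distances 7, 8 and 9}

We replace the ovoid of \cite{DGZZZ} by a point set in $PG(6,q)$. Let $q\ge3$, and let $U\subset\F_{q^6}^*$ be the subgroup of order $q^2-q+1$. This group also underlies the arcs of Kestenband \cite{Kes}, whose no-three-collinear property is reproved below.

\begin{lemma}\label{torus}
In the $7$-dimensional $\F_q$-space $\F_q\oplus\F_{q^6}$, the vectors $(1,u)$, $u\in U$, have the following properties.
\begin{enumerate}
\item Any five of them are linearly independent.
\item A hyperplane contains at most $2q$ of them.
\item A subspace of codimension two contains at most nine of them.
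\end{enumerate}
\end{lemma}
\begin{proof}
Identify $u$ with the point $(X,Y)=(u,u^q)$. Since $u^{q^2}=u^{q-1}$, the conjugates $u,u^q,\dots,u^{q^5}$ are
\[
X,\quad Y,\quad Y/X,\quad 1/X,\quad 1/Y,\quad X/Y.
\]
Let $\mathcal L$ be the $\F_{q^6}$-span of $1$ and these six monomials. Applying powers of Frobenius shows that an $\F_q$-linear relation among vectors $(1,u)$ also holds for the values of every member of $\mathcal L$.

(1) Let $\ell=\alpha+\beta X+\gamma Y$ be a line through two points of $U$. Each of the maps $u\mapsto u$, $u\mapsto u^q$ and $u\mapsto u^{q-1}$ is injective on $U$, so $\alpha\beta\gamma\ne0$. The function
\[
\ell^*=\alpha^{q^3}+\beta^{q^3}/X+\gamma^{q^3}/Y
\]
has the same zeros in $U$ as $\ell$. Since $XY\ell^*$ is an irreducible conic, it meets $\ell$ in at most two points. Thus both $\ell$ and $\ell^*$ vanish at exactly the two given points of $U$.

Given five points, take a line $\ell_1$ through two of them and a line $\ell_2$ through two others. Then $\ell_1\ell_2^*\in\mathcal L$ vanishes at these four points and not at the fifth. This proves (1).

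(2) A nonzero $\F_q$-linear functional takes at $(1,u)$ the value
\[
F=\alpha+\beta X+\beta^qY+\beta^{q^2}Y/X+\beta^{q^3}/X+\beta^{q^4}/Y+\beta^{q^5}X/Y,
\]
where $\alpha\in\F_q$ and $\beta\in\F_{q^6}$ are not both zero. Substituting $(X,Y)=(u,u^q)$ and multiplying by $u^q$ gives a nonzero polynomial in $u$ of degree at most $2q$.

(3) Let $F,F'$ come from two independent functionals. If either has $\beta=0$, there are no common zeros. Otherwise both have as Newton polygon the hexagon with vertices $\pm(1,0)$, $\pm(0,1)$ and $\pm(1,-1)$.

Let $\varphi$ be the automorphism of $\F_{q^6}[X^{\pm1},Y^{\pm1}]$ that raises coefficients to the power $q$ and sends $X\mapsto Y$, $Y\mapsto Y/X$. It fixes $F$ and $F'$, so it fixes their greatest common divisor $D$ up to a unit.

The Newton polygon of a product is the Minkowski sum of the polygons of its factors. Hence the edge vectors of the polygon of $D$ are among the six edge vectors of the hexagon, which are primitive. The map induced by $\varphi$ permutes these six cyclically, so the polygon of $D$ has either all of them or none.

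If it has all six, then $F'=\gamma F$ for a constant $\gamma$. Invariance under $\varphi$ gives $\gamma\in\F_q$, which contradicts independence. So $D$ is a unit. The cubics $XYF$ and $XYF'$ are divisible by neither $X$ nor $Y$, and are therefore coprime. By B\'ezout's theorem they have at most nine common zeros.
\end{proof}

\begin{theorem}
There is an absolute constant $c>0$ such that a linear MDS $(n,d)_q$ symbol-pair code exists for every prime power $q$, every $d\in\{7,8,9\}$ and every $n$ with $d\le n\le cq^2$.
\end{theorem}
\begin{proof}
By decreasing $c$ we may assume that $q$ is large. Put $r=d-2$, and take the quotient by $7-r$ of the vectors in Lemma \ref{torus}. The other vectors give a set of $M\ge q^2-q-1$ vectors in $\F_q^r$. Any $r-2$ of them are independent, and properties (2) and (3) still hold.

Choose $H_0,\dots,H_{n-1}$ independently and uniformly from this set. Consider the following events.
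\begin{enumerate}
\item Two specified columns are equal. This has probability $1/M$.
\item The columns in a specified set of size $r-1$ with at most two runs are distinct and dependent. The last of them then lies in the span of the other $r-2$, so this has probability at most $9/M$.
\item In a specified interval of length $r$, the first $r-1$ columns are independent and the last lies in their span. This has probability at most $2q/M$.
\end{enumerate}
A given column is involved in at most $n$, $49n+7$ and $7$ events of the three types, respectively. Their probabilities sum to at most $(442n+63+14q)/M$, which is at most $1/28$ when $c$ is small and $q$ is large.

By Lemma \ref{LLL} with $\varepsilon=1/14$, some choice avoids all these events. A set $S$ with $|S|+t(S)=r+1$ has size at most $r-2$, or has size $r-1$ and two runs, or is an interval of length $r$. In each case its columns are independent, so Lemma \ref{parity} applies.
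\end{proof}

\subsection{All pair-distances up to length $2q+2$}

The next construction contains the elliptic curve range of \cite{DGZZZ}. It also removes the parity restrictions in \cite{CJKWY,LELP}.

\begin{theorem}
A linear MDS $(n,d)_q$ symbol-pair code exists whenever $4\le d\le n\le2q+2$.
\end{theorem}
\begin{proof}
Put $k=n-d+2$. Choose distinct points $a_1,\dots,a_N\in\F_q\cup\{\infty\}$ and multiplicities $m_i\in\{1,2\}$ with sum $n$. Let $h$ be an irreducible polynomial of degree $n-k\ge2$.

For a polynomial $g$ of degree at most $k-2$, let $g(\infty)$ be its coefficient of $x^{k-2}$, and put $\ord_\infty g=k-2-\deg g$. For $g\ne0$, the differential
\[
\omega_g=\frac{g(x)h(x)\,dx}{\prod_{a_i\ne\infty}(x-a_i)^{m_i}}
\]
has order $\ord_{a_i}g-m_i$ at each $a_i$, and it has no poles elsewhere. Its residues $\rho_i$ at the $a_i$ are linear in $g$ and have sum zero.

Given $g$ and $w_0\in\F_q$, put $w_i=w_0+\rho_1+\dots+\rho_i$, so that $w_N=w_0$. Encode $(g,w_0)$ by $N$ consecutive blocks. The $i$-th block is $(w_i)$ if $m_i=1$, and $(g(a_i),w_i)$ if $m_i=2$.

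Suppose $g\ne0$, and consider the zero pairs that end in the $i$-th block. If $m_i=1$, a zero pair forces $\rho_i=0$ and hence $\ord_{a_i}g\ge1$. If $m_i=2$, one zero pair forces $g(a_i)=0$. Two zero pairs force $\rho_i=0$ as well, and hence $\ord_{a_i}g\ge2$. The word therefore has at most $\sum_i\ord_{a_i}g\le k-2$ zero pairs.

If $g=0$ and $w_0\ne0$, then every pair contains the symbol $w_0$, so no pair is zero. The encoding is thus injective, and its image is an MDS code of dimension $k$.
\end{proof}

\section{Conclusion}\label{seccon}

Over every finite field, MDS $b$-symbol codes of every rate exist at lengths exponential in $b$, and the order $q^{\Theta(b)}$ cannot be improved. For symbol-pair codes, superlinear length is attainable at every fixed pair-distance, and quadratic length is attainable up to pair-distance $9$.

Two questions remain open. At constant rate we have not determined the exact exponent: for fixed $q$, the maximal length lies between $q^{b/2-o(b)}$ and $q^{b+o(b)}$. For $b=2$, we do not know whether quadratic length is possible for a fixed pair-distance $d\ge10$, or whether superlinear length is possible at constant rate.

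\begin{thebibliography}{99}
\bibitem{AS} N. Alon and J. H. Spencer, \emph{The Probabilistic Method}, 4th ed., Wiley, 2016.
\bibitem{CB} Y. Cassuto and M. Blaum, Codes for symbol-pair read channels, \emph{IEEE Trans. Inform. Theory} 57 (2011), 8011--8020.
\bibitem{CJKWY} Y. M. Chee, L. Ji, H. M. Kiah, C. Wang and J. Yin, Maximum distance separable codes for symbol-pair read channels, \emph{IEEE Trans. Inform. Theory} 59 (2013), 7259--7267.
\bibitem{CHWZ} B. Chen, J. Huang, H. Wu and G. Zhang, The linear MDS conjecture, arXiv:2612.43509.
\bibitem{Chen} H. Chen, Covering $b$-symbol metric codes and the generalized Singleton bound, arXiv:2206.12668.
\bibitem{DGZZZ} B. Ding, G. Ge, J. Zhang, T. Zhang and Y. Zhang, New constructions of MDS symbol-pair codes, arXiv:1605.08859.
\bibitem{DZG} B. Ding, T. Zhang and G. Ge, Maximum distance separable codes for $b$-symbol read channels, arXiv:1609.09236.
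\bibitem{HZWL} J. He, Z. Zhang, X. Wang and Z. Lin, MDS and AMDS symbol-pair codes from three families of simple root cyclic codes, arXiv:2610.14435.
\bibitem{HT} H. D. L. Hollmann and L. M. G. M. Tolhuizen, Optimal codes for correcting a single (wrap-around) burst of erasures, \emph{IEEE Trans. Inform. Theory} 54 (2008).
\bibitem{Kes} B. C. Kestenband, Unital intersections in finite projective planes, \emph{Geom. Dedicata} 11 (1981), 107--117.
\bibitem{LP} H. Liu and X. Pan, Generalized $b$-symbol weights of linear codes and $b$-symbol MDS codes, arXiv:2103.16299.
\bibitem{LELP} G. Luo, M. F. Ezerman, S. Ling and X. Pan, New families of MDS symbol-pair codes from matrix-product codes, \emph{IEEE Trans. Inform. Theory} 69 (2023).
\bibitem{ML} J. Ma and J. Luo, Constructions of MDS symbol-pair codes with minimum distance seven or eight, arXiv:2010.04329.
\bibitem{QF} R. Qiu and W. Fang, New constructions of MDS symbol-pair codes via simple-root cyclic codes, arXiv:2503.20137.
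\bibitem{Stone} J. J. Stone, Multiple-burst error correction with the Chinese remainder theorem, \emph{J. Soc. Indust. Appl. Math.} 11 (1963), 74--81.
\bibitem{YBS} E. Yaakobi, J. Bruck and P. H. Siegel, Constructions and decoding of cyclic codes over $b$-symbol read channels, \emph{IEEE Trans. Inform. Theory} 62 (2016), 1541--1551.
\bibitem{Zhao} L. Zhao, Length bounds and constructions of repeated-root constacyclic MDS symbol-pair codes, arXiv:2612.36445.
\end{thebibliography}

\end{document}
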